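\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Zbb{\mathbb{Z}}
\def\Pbb{\mathbb{P}}
\def\Ecal{\mathcal{E}}
\def\Lcal{\mathcal{L}}
\def\ov{\overline}
\def\ii{\mathbf{i}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Roots of skew tableau polynomials]{Roots of skew tableau polynomials and a quadrant inequality on hook lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of standard Young tableaux of a skew shape is a polynomial in the length of the first row, and ribbons give the descent polynomials. We extend the known bounds on the roots of descent polynomials to every connected skew shape, and we show that one of the resulting disks is densely filled by the rescaled roots. We also show that the rescaled roots become uniformly distributed on an interval unless some row is long, and that a random descent polynomial has a bounded expected number of non-real roots, whatever its degree. Our main tool is an inequality between sums in Naruse's hook-length formula, which we call the ``Quadrant Inequality.''
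\end{abstract}

\maketitle

\section{Introduction}

Naruse's hook-length formula \cite{Nar} writes the number $f^{\lambda/\mu}$ of standard Young tableaux of a skew shape as a sum of positive terms, one for each excited diagram. Several proofs are given by Morales, Pak, and Panova \cite{MPP1}, who also used the absence of cancellation to estimate $f^{\lambda/\mu}$ for large shapes \cite{MPP2}. Jiradilok and McConville \cite{JM} found a different use for it. They let the first row of $\lambda$ grow, so that $f^{\lambda/\mu}$ becomes a polynomial, and they bounded the complex roots of this polynomial when $\lambda/\mu$ is a ribbon. In this paper we study the roots for all skew shapes.

Let $\lambda/\mu$ be a connected skew shape with $L\geq 2$ rows, placed so that it meets the first row and the first column. Let $m$ be the number of its cells below the first row, and put $K=\mu_1+L-1$. If we vary $\lambda_1\geq\lambda_2$ and keep everything else fixed, then
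\[
f^{\lambda/\mu}=d_{\lambda/\mu}(z),\qquad z=|\lambda|-|\mu|,
\]
for a polynomial $d_{\lambda/\mu}$ of degree $m$. We call it the \emph{skew tableau polynomial}. For a ribbon we have $K=m$, and $d_{\lambda/\mu}$ is MacMahon's \emph{descent polynomial} $d_I$ \cite{MacM}. Its value at an integer $n>m$ counts the permutations of $[n]=\{1,\ldots,n\}$ with a prescribed descent set $I$, where $\max I=m$.

Diaz-Lopez, Harris, Insko, Omar, and Sagan \cite[Conjecture 4.3]{DHIOS} conjectured that the roots of $d_I$ satisfy $|z|\leq m$ and $\Re(z)\geq-1$. Jiradilok and McConville proved this in the stronger form $|z|\leq m$ and $|z-m+1|\leq m$ \cite[Theorems 4.1 and 4.2]{JM}. Our first result is that both disks survive when the ribbon is replaced by an arbitrary shape.

\begin{theorem}\label{thm:main}
Let $\lambda/\mu$ be a connected skew shape, and let $d_{\lambda/\mu}(z_0)=0$. Then
\begin{enumerate}
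\item\label{main1} $|z_0-m+K|\leq m$, and
\item\label{main2} $|z_0-m+1|\leq m$. In particular, $\Re(z_0)\geq-1$.
\end{enumerate}
As the shape and the root vary, the numbers $(z_0-m+1)/m$ form a dense subset of the closed unit disk.
\end{theorem}

Thus the disk in (\ref{main2}) is the exact answer for the class of all skew shapes. Equality occurs in (\ref{main1}) for every shape with two rows, and in (\ref{main2}) whenever $\mu=(1)$. The theorem does depend on the geometry of Young diagrams: for posets of width two, the analogous polynomials of a fixed degree have unbounded negative roots (Remark~\ref{rem:posets}).

For descent polynomials, the data reported in \cite{JM} indicate that the roots occupy a small part of the conjectured region. Our next results explain where most of the roots are. For $1\leq k\leq\mu_1$, take the $k$-th column of $\mu$ from the right, and let $b_k$ be the number of cells of $\lambda$ that are strictly below and strictly to the right of its bottom cell. We call these cells the $k$-th \emph{quadrant}. Roots are always counted with multiplicity.

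\begin{theorem}\label{thm:real}
Let $\lambda/\mu$ be a connected skew shape, and let $N$ be a positive integer such that $16\,b_k\leq\max(k,N)$ for all $k$. Then $d_{\lambda/\mu}$ has at most $N$ non-real roots, and every root satisfies $|\Im(z_0)|<N/4$.
\end{theorem}

In fact, all but $N$ of the roots are integers or are extremely close to specified integers; see Theorem~\ref{thm:near}. For descent polynomials, we get the following.

\begin{corollary}\label{cor:descent}
Let $I$ be a set of positive integers with maximum $m$.
\begin{enumerate}
\item If $[m]\setminus I$ contains no $\ell+1$ consecutive integers, then $d_I$ has at most $16\ell$ non-real roots.
\item Let $I$ be uniformly random among the sets with maximum $m$, and let $N\geq1$ be an integer. With probability at least $1-2(N+23)2^{-N/16}$, the polynomial $d_I$ has at most $N$ non-real roots, and they all satisfy $|\Im(z_0)|<N/4$. In particular, the expected number of non-real roots is bounded by an absolute constant.
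\end{enumerate}
\end{corollary}

The linear dependence on $\ell$ cannot be improved, since $d_{\{m\}}(z)=\binom zm-1$ has at least $m-2$ non-real roots. For shapes with large quadrants Theorem~\ref{thm:real} says little, but a limit law still holds.

\begin{theorem}\label{thm:uniform}
Let $\lambda/\mu$ be a connected skew shape in which every row below the first has at most $\ell$ cells. The roots of $d_{\lambda/\mu}$ can be listed as $z_0,\ldots,z_{m-1}$ so that
\[
\sum_{j=0}^{m-1}|z_j-j|^2\leq4\ell m^2 .
\]
Consequently, along any sequence of shapes with $\ell/m\to0$, the empirical distribution of the numbers $z_j/m$ converges weakly to the uniform distribution on $[0,1]$.
\end{theorem}

Our starting point is the expansion from \cite{JM} of the nontrivial factor of $d_{\lambda/\mu}$ in a Newton basis, with positive coefficients $C_0,C_1,\ldots$ that come from Naruse's formula. The Quadrant Inequality (Theorem~\ref{thm:quadrant}) states that
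\[
C_k\leq b_k\,C_{k-1}
\]
for every connected skew shape. For ribbons, this is the estimate that Jiradilok and McConville deduced from their Slice and Push Inequality \cite[Lemma 3.2 and the proof of Corollary 3.6]{JM}; the ratios were studied further by Cai \cite{Cai}. Our proof is different from theirs. A correlation inequality reduces it to the case of a rectangle $\mu$, where it becomes a statement about the position of the entry $1$ in a random tableau. The Quadrant Inequality yields Theorem~\ref{thm:main}(\ref{main1}) and Theorems~\ref{thm:real} and~\ref{thm:uniform}. For Theorem~\ref{thm:main}(\ref{main2}), we use a determinantal expansion whose coefficients are probabilities of events that can be chosen to be disjoint.

Bencs \cite{Ben} worked on the conjecture of Diaz-Lopez et al.\ independently of \cite{JM}, and obtained the bounds $|z|\leq m$ and $|z-m|\leq m+1$ for descent polynomials. When $m-1\notin I$, he proved $|z-m+1|\leq m$ by showing that one coefficient in a binomial basis dominates the others. The case $\mu_1>\mu_2$ of our proof of Theorem~\ref{thm:main}(\ref{main2}) follows the same plan. He also proved real-rootedness for a special family of descent sets. Descent polynomials have been generalized in other directions, to mobile posets \cite{GGMM}, labeled trees \cite{PRVW}, and multiset permutations \cite{Ray}. We do not treat those families, nor shifted shapes or peak polynomials. We also do not determine the smallest region for a prescribed ratio $K/m$, and we have not optimized the constant $16$.

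The sections are arranged as follows. Section~\ref{sec:naruse} recalls Naruse's formula and factors the skew tableau polynomial. Section~\ref{sec:quadrant} proves the Quadrant Inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other results above in Section~\ref{sec:integers}. The analytic lemmas, which involve no tableaux, are collected in Appendices~\ref{app:spiral} and~\ref{app:newton}.

\section{Naruse's formula}\label{sec:naruse}

\subsection{Excited diagrams}

We identify a partition with its Young diagram and write $(i,j)$ for the cell in row $i$, counted from the top, and column $j$. The conjugate of $\lambda$ is $\lambda'$, and the hook length of $(i,j)\in\lambda$ is $h(i,j)=\lambda_i-j+\lambda'_j-i+1$. We order cells componentwise, so the standard tableaux of a skew shape are the linear extensions of its set of cells.

Let $\mu\subseteq\lambda$. A \emph{shift} of $\mu$ in $\lambda$ is a function $\theta:\mu\to\Zbb_{\geq0}$ that is weakly increasing along rows and down columns, and for which the \emph{image}
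\[
\bigl(i+\theta(i,j),\ j+\theta(i,j)\bigr)
\]
of every cell $(i,j)\in\mu$ lies in $\lambda$. The set of images is an \emph{excited diagram}, and each excited diagram comes from exactly one shift. This is the description by flagged tableaux in \cite[Section 3]{MPP1}. The \emph{excitation factor} $\Ecal(\lambda/\mu)$ is the sum, over all shifts, of the product of the hook lengths of the images.

\begin{theorem}[Naruse \cite{Nar}; see also \cite{MPP1}]\label{thm:naruse}
If $\lambda/\mu$ has $n$ cells, then
\[
f^{\lambda/\mu}=\frac{n!}{\prod_{c\in\lambda}h(c)}\,\Ecal(\lambda/\mu).
\]
\end{theorem}

\subsection{Growing the first row}\label{subsec:row}

From now on $\lambda/\mu$ is as in the introduction. That is, $\lambda$ has $L\geq2$ rows, $\mu_L=0$, and
\begin{equation}\label{eq:connected}
\mu_i<\lambda_{i+1}\qquad(1\leq i<L).
\end{equation}
We write $\ov\lambda$ and $\ov\mu$ for the partitions with the first row deleted. Their cells keep the coordinates that they have in $\lambda$, and they also keep their hook lengths. We set
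\[
s=\mu_1,\qquad v=\lambda'_{s+1}\geq2,\qquad m=|\ov\lambda|-|\ov\mu|,\qquad K=s+L-1,
\]
so that the size of the shape is $z=\lambda_1-s+m$.

The \emph{rim} of $\lambda$ consists of the cells $(i,j)\in\lambda$ with $(i+1,j+1)\notin\lambda$. It is a path that starts at $(L,1)$ and moves up or to the right, and by \eqref{eq:connected} it avoids $\mu$. Counting its cells up to $(2,\lambda_2)$ and up to $(\lambda'_{j+1},j)$ gives two estimates.

\begin{lemma}\label{lem:rim}
We have $m\geq\lambda_2+L-2\geq K$. For $1\leq j\leq s$, the first $j$ columns contain at least $j+L-\lambda'_{j+1}$ cells of $\ov\lambda/\ov\mu$.
\end{lemma}

It is convenient to number the columns of $\mu$ from the right. For $1\leq k\leq s$, the hook length of $(1,s+1-k)$ is $z-a_k$, where
\[
a_k=m+1-k-\lambda'_{s+1-k}.
\]
These \emph{nodes} are integers, and if $s\geq1$, then
\[
m-v\geq a_1>a_2>\cdots>a_s=m-K\geq0 .
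\]

The set of shifts of $\mu$ in $\lambda$ does not depend on $\lambda_1$. Let $\wt(\theta)$ be the product of the hook lengths of those images that lie below the first row. For $0\leq k\leq s$, let $C_k$ be the sum of $\wt(\theta)$ over the shifts that are positive on exactly the last $k$ cells of the first row of $\mu$. One such shift is equal to $1$ on the last $k$ columns of $\mu$ and to $0$ elsewhere, so $C_k>0$. As in \cite[Section 2.2]{JM}, the excitation factor is the polynomial
\begin{equation}\label{eq:E}
E(z)=\sum_{k=0}^sC_k\,(z-a_{k+1})\cdots(z-a_s).
\end{equation}
The following is a more explicit form of \cite[Lemma 2.4]{JM}.

\begin{lemma}\label{lem:factor}
Let $H$ be the product of the hook lengths of $\ov\lambda$. Then
\[
d_{\lambda/\mu}(z)=\frac{E(z)}{H}\prod_{\substack{0\leq\beta\leq m-v\\ \beta\notin\{a_1,\ldots,a_s\}}}(z-\beta)\ \prod_{i=2}^{v}\bigl(z-(m+1-i)-(\lambda_i-s)\bigr).
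\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the partition formed by the columns of $\lambda$ to the right of column $s$. It has $v$ rows, and $\kappa_1=z-m$. By \cite[Section I.1, Example 1]{Macd}, the hook lengths in the first row of $\kappa$, together with the numbers $\kappa_1-\kappa_i+i-1$ for $2\leq i\leq v$, are exactly $1,2,\ldots,\kappa_1+v-1$. Hence
\[
\frac{z!}{\prod_{j>s}h(1,j)}=z(z-1)\cdots(z-m+v)\prod_{i=2}^v\bigl(z-m-(\lambda_i-s)+i-1\bigr).
\]
The remaining hook lengths in the first row of $\lambda$ are $z-a_1,\ldots,z-a_s$. Now apply Theorem~\ref{thm:naruse}.
\end{proof}

We refer to the $m-s$ roots of the two products in Lemma~\ref{lem:factor} as the \emph{trivial roots}. They are integers between $0$ and $m-1+\lambda_2-s$.

\begin{figure}
\begin{tikzpicture}[x=1.2cm,y=0.8cm]
\fill[gray!20] (0,2) rectangle (2,3);
\fill[gray!20] (0,1) rectangle (1,2);
\foreach \x in {0,...,6}{\draw (\x,2) rectangle (\x+1,3);}
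\foreach \x in {0,...,3}{\draw (\x,1) rectangle (\x+1,2); \draw (\x,0) rectangle (\x+1,1);}
\node at (0.5,2.5) {$z-3$}; \node at (1.5,2.5) {$z-4$};
\node at (2.5,2.5) {$z-5$}; \node at (3.5,2.5) {$z-6$};
\node at (4.5,2.5) {$z-9$}; \node at (5.5,2.5) {$\cdots$};
\node at (6.5,2.5) {$1$};
\node at (0.5,1.5) {$5$}; \node at (1.5,1.5) {$4$};
\node at (2.5,1.5) {$3$}; \node at (3.5,1.5) {$2$};
\node at (0.5,0.5) {$4$}; \node at (1.5,0.5) {$3$};
\node at (2.5,0.5) {$2$}; \node at (3.5,0.5) {$1$};
\end{tikzpicture}
\caption{\label{fig:hooks}Hook lengths of $\lambda=(\lambda_1,4,4)$, with $\mu=(2,1)$ shaded}
\end{figure}

\begin{example}\label{ex:44}
For the shape in Figure~\ref{fig:hooks}, we have $m=7$, $K=4$, and $(a_1,a_2)=(4,3)$. The coefficients are
\[
C_0=5+3=8,\qquad C_1=(5+3)(3+1)=32,\qquad C_2=4\cdot3\cdot(3+1)=48,
\]
and the quadrants have sizes $b_1=4$ and $b_2=3$. Thus $E(z)=8(z^2-3z+6)$ and
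\[
d_{\lambda/\mu}(z)=\frac{1}{360}\,(z^2-3z+6)\,z(z-1)(z-2)(z-7)(z-8).
\]
\end{example}

\subsection{Ribbons}\label{subsec:ribbons}

The shape $\lambda/\mu$ is a \emph{ribbon} if $\lambda_{i+1}=\mu_i+1$ for all $i<L$. Reading a standard tableau along the ribbon from the bottom left gives a permutation, whose descents are the vertical steps. This identifies $d_{\lambda/\mu}$ with $d_I$, where $I$ is the set of positions of the vertical steps \cite[Section 2.3]{JM}.

Let $j_1>j_2>\cdots>j_s$ be the elements of $[m]\setminus I$. The horizontal step at position $j_k$ leaves column $s+1-k$, and the $k$-th quadrant consists of the cells that follow this step in the same row. Therefore
\begin{equation}\label{eq:bribbon}
b_k=\min\{i-j_k:\ i\in I,\ i>j_k\}.
\end{equation}
In other words, $b_k$ is the length of the string of consecutive elements of $[m]\setminus I$ that starts at $j_k$. In particular, $b_k\leq k$.

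\section{The Quadrant Inequality}\label{sec:quadrant}

We begin with a fact about linear extensions. It is probably known, but the proof is short. We use the order polytope of Stanley \cite{Sta86}.

\begin{lemma}\label{lem:ideal}
Let $A$ be an order ideal in a poset $P$ with $M$ elements. In a uniformly random linear extension of $P$, the first element belongs to $A$ with probability at least $|A|/M$.
\end{lemma}

\begin{proof}
Let $x$ be a uniformly random point of the polytope of order-preserving maps $P\to[0,1]$. The relative order of its coordinates is a uniformly random linear extension. It is independent of the sorted list of values, which is distributed like the sorted list of $M$ independent uniform variables. So if $p$ is the probability in the lemma, then as $\varepsilon\to0$,
\[
\Pbb(x_a<\varepsilon\text{ for some }a\in A)=Mp\,\varepsilon+O(\varepsilon^2).
\]
On the other hand, suppose that $x_a\geq\varepsilon$ for all $a\in A$, and replace each of these coordinates by $(x_a-\varepsilon)/(1-\varepsilon)$. This keeps their relative order and does not increase any of them. Since $A$ is an order ideal, the new point is still in the polytope. The map multiplies volumes by $(1-\varepsilon)^{-|A|}$, so
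\[
\Pbb(x_a\geq\varepsilon\text{ for all }a\in A)\leq(1-\varepsilon)^{|A|}.
\]
Comparing the terms of first order gives $Mp\geq|A|$.
\end{proof}

We also use the FKG inequality \cite{FKG} in the following form. Suppose that a probability measure on a finite distributive lattice has positive weights with $w(x)w(y)\leq w(x\vee y)w(x\wedge y)$. Then an increasing function and a decreasing function have nonpositive covariance.

\begin{theorem}[Quadrant Inequality]\label{thm:quadrant}
For every connected skew shape and every $1\leq k\leq s$,
\[
C_k\leq b_k\,C_{k-1}.
\]
\end{theorem}

\begin{proof}
Put $j=s+1-k$ and $r=\mu'_j$, and let $\nu=(j^r)$ be the rectangle in $\mu$ with corner $(r,j)$. The $k$-th quadrant is the part of $\lambda$ below row $r$ and to the right of column $j$.

We first reduce to the rectangle. Let $\Lcal$ be the set of shifts of $\nu$ in $\lambda$ that vanish on $(1,1),\ldots,(1,j-1)$. It is a distributive lattice under pointwise maximum and minimum. The weight is a product of one factor for each cell of $\nu$, so
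\[
\wt(\theta)\wt(\theta')=\wt(\theta\vee\theta')\wt(\theta\wedge\theta').
\]
Let $X$ and $Y$ be the total weights of the elements of $\Lcal$ with $\theta(1,j)>0$ and with $\theta(1,j)=0$, respectively.

For $\theta\in\Lcal$, consider its extensions to shifts of $\mu$ that are positive on the cells $(1,j+1),\ldots,(1,s)$. Let $Z(\theta)$ be the sum, over these extensions, of the product of the hook lengths of the images of $\mu\setminus\nu$. Since $\nu$ is an order ideal of $\mu$, the values of $\theta$ impose only lower bounds on the values of an extension. Hence $Z$ is weakly decreasing on $\Lcal$. By the definition of the coefficients,
\[
C_k=\sum_{\theta(1,j)>0}\wt(\theta)Z(\theta),\qquad C_{k-1}=\sum_{\theta(1,j)=0}\wt(\theta)Z(\theta).
\]
The indicator of $\theta(1,j)>0$ is increasing, so the FKG inequality gives
\[
\frac{C_k}{C_k+C_{k-1}}\leq\frac{X}{X+Y}.
\]
It is therefore enough to prove that $X\leq b_kY$.

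Let $W$ be the number of cells of $\ov\lambda$ to the right of column $j$. The hooks of the cells $(1+t,j+t)$ with $t\geq1$ partition this set of cells, so
\[
W=\sum_{t\geq1}h(1+t,j+t),
\]
where the sum is over the cells that lie in $\lambda$. If $r=1$, then $Y=1$ and $X=W=b_k$, and we are done.

Suppose that $r\geq2$. Let $\ov\nu$ be $\nu$ without its first row, and let $\ov\nu^+=\ov\nu\cup\{(2,j+1)\}$. Note that $\ov\nu^+\subseteq\ov\lambda$, because $\lambda_2>s$. We have $Y=\Ecal(\ov\lambda/\ov\nu)$. So $WY$ is the total weight of the pairs $(\theta,t)$, where $\theta$ is a shift of $\ov\nu$ and $t\geq1$, and the pair has weight $\wt(\theta)\,h(1+t,j+t)$. If $t\leq\theta(2,j)$, we assign the value $t$ to the cell $(1,j)$. This gives exactly the shifts counted by $X$. If $t>\theta(2,j)$, we assign the value $t-1$ to the cell $(2,j+1)$. This gives exactly the shifts of $\ov\nu^+$. In both cases the new image is $(1+t,j+t)$. Therefore
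\[
WY=X+\Ecal(\ov\lambda/\ov\nu^+).
\]
Let $M=|\ov\lambda|-|\ov\nu|$. By Theorem~\ref{thm:naruse},
\[
\frac{\Ecal(\ov\lambda/\ov\nu^+)}{\Ecal(\ov\lambda/\ov\nu)}=M\,\frac{f^{\ov\lambda/\ov\nu^+}}{f^{\ov\lambda/\ov\nu}}=Mp,
\]
where $p$ is the probability that a random standard tableau of shape $\ov\lambda/\ov\nu$ has the entry $1$ in the cell $(2,j+1)$. The cells of $\ov\lambda/\ov\nu$ in rows $2,\ldots,r$ form an order ideal with $W-b_k$ elements, whose only minimal element is $(2,j+1)$. Lemma~\ref{lem:ideal} gives $Mp\geq W-b_k$. Hence $X=(W-Mp)Y\leq b_kY$.
\end{proof}

\begin{remark}
For ribbons we have $b_k\leq k$, so Theorem~\ref{thm:quadrant} contains the fact that $C_k/k!$ is weakly decreasing \cite[Proposition 2.5]{JM}. Example~\ref{ex:44} shows that this fact fails for other shapes.
\end{remark}

From now on we write $g_k=C_k/C_{k-1}$. Then $0<g_k\leq b_k$, and \eqref{eq:E} becomes
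\begin{equation}\label{eq:Eg}
\frac{E(z)}{C_0}=\sum_{k=0}^sg_1\cdots g_k\,(z-a_{k+1})\cdots(z-a_s).
\end{equation}
Polynomials of this form are the subject of Appendix~\ref{app:newton}.

\section{Proof of the bounds for all skew shapes}\label{sec:main}

We prove the three assertions of Theorem~\ref{thm:main} in turn.

\begin{theorem}\label{thm:first}
If $d_{\lambda/\mu}(z_0)=0$, then $|z_0-m+K|\leq m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rim}, we have $m-1+\lambda_2-s\leq2m-K$. So the trivial roots lie in $[0,2m-K]$, and they satisfy the bound.

Now let $s\geq1$ and $E(z_0)=0$. Since $a_s=m-K$, it suffices to check the hypotheses of Lemma~\ref{lem:EK} with $R=m$. Each quadrant is contained in $\ov\lambda/\ov\mu$, so $g_1\leq b_1\leq m$. Let $1\leq k<s$ and $j=s-k$. Then
\[
a_k-a_s=j+L-\lambda'_{j+1}.
\]
By Lemma~\ref{lem:rim}, this is at most the number of cells of $\ov\lambda/\ov\mu$ in the first $j$ columns. The $(k+1)$-st quadrant lies to the right of column $j$. Hence $a_k-a_s+g_{k+1}\leq a_k-a_s+b_{k+1}\leq m$, as required.
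\end{proof}

For the second disk we use another expansion. For $1\leq j\leq L$, let
\[
R_j=\{(i,c):\ 2\leq i\leq j,\ \ \mu_i<c\leq\mu_{i-1}+1\}.
\]
By \eqref{eq:connected}, this is a set of cells of $\ov\lambda/\ov\mu$. It is a ribbon along the boundary of $\ov\mu$, empty for $j=1$, and it is an order ideal of $\ov\lambda/\ov\mu$. Its size is
\[
k_j=\mu_1-\mu_j+j-1\leq K\leq m .
\]
Let $\mu^{(j)}=\ov\mu\cup R_j$. As a partition, $\mu^{(j)}=(\mu_1+1,\ldots,\mu_{j-1}+1,\mu_{j+1},\ldots,\mu_L)$. Aitken's formula \cite[Corollary 7.16.3]{EC2} states that
\[
f^{\lambda/\mu}=z!\,\det\left(\frac1{(\lambda_i-\mu_j-i+j)!}\right)_{i,j=1}^L .
\]
The $j$-th entry of the first row is $1/(z-m+k_j)!$, and the complementary minor is Aitken's determinant for $\ov\lambda/\mu^{(j)}$. Expanding along the first row, we obtain
\begin{equation}\label{eq:aitken}
d_{\lambda/\mu}(z)=\sum_{j=1}^L(-1)^{j-1}f^{\ov\lambda/\mu^{(j)}}\binom z{m-k_j}.
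\end{equation}
For instance, the polynomial of Example~\ref{ex:44} equals $14\binom z7-4\binom z5+2\binom z3$.

Let $T$ be a uniformly random standard tableau of shape $\ov\lambda/\ov\mu$, and put
\[
\rho_j=f^{\ov\lambda/\mu^{(j)}}\big/f^{\ov\lambda/\ov\mu}.
\]
For \emph{any} standard filling of $R_j$ with $1,\ldots,k_j$, the probability that $T$ extends this filling is $\rho_j$. We will exploit the freedom to choose the filling.

Let $r$ be the largest index with $r\leq L$ and $\mu_r=\mu_1$. Consider the column of $r-1$ cells
\[
(2,s+1),\ (3,s+1),\ \ldots,\ (r,s+1).
\]
Let $J\in\{0,\ldots,r-1\}$ be the largest number such that the first $J$ of these cells carry the entries $1,\ldots,J$ in $T$. Set $q_i=\Pbb(J=i)$. For $0\leq i<r$, the ribbon $R_{i+1}$ consists of the first $i$ cells of the column. Hence
\begin{equation}\label{eq:tail}
k_{i+1}=i\qquad\text{and}\qquad\rho_{i+1}=q_i+q_{i+1}+\cdots+q_{r-1}.
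\end{equation}

\begin{lemma}\label{lem:disjoint}
For each $i\in\{0,\ldots,r-1\}$, we have $\sum_{j>r}\rho_j\leq q_i$.
\end{lemma}

\begin{proof}
Fix $i$. Given $j>r$, let $j_0$ be the least index with $\mu_{j_0}=\mu_j$, and let $c=\mu_j+1$. Then $j_0>r$ and $c\leq\mu_{j_0-1}\leq s$. We choose a standard filling of $R_j$ as follows. Put $1,\ldots,i$ in the cells $(2,s+1),\ldots,(i+1,s+1)$. Put the next entries, in order, in the cells $(j_0,c),(j_0+1,c),\ldots,(j,c)$. The cells filled so far form an order ideal at every stage, so the filling can be completed to a standard filling of $R_j$. At least one cell, namely $(j_0,c+1)$, is left for this last step. Let $A_j$ be the event that $T$ extends the chosen filling. Then $\Pbb(A_j)=\rho_j$, and $A_j$ implies $J=i$.

It remains to see that the events are disjoint. Let $r<j<j'$. If $\mu_j\neq\mu_{j'}$, then the two fillings have the entry $i+1$ in different cells. If $\mu_j=\mu_{j'}$, consider the entry that follows the one in $(j,c)$. Under $A_j$ it lies in $R_j$. Under $A_{j'}$ it lies in the cell $(j+1,c)$, which is not in $R_j$.
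\end{proof}

\begin{theorem}\label{thm:second}
If $d_{\lambda/\mu}(z_0)=0$, then $|z_0-m+1|\leq m$.
\end{theorem}

\begin{proof}
Put $x=m-1-z$, and suppose that $|x|>m$. Then $\binom zm\neq0$. For $0\leq k\leq m$, we have
\[
\binom z{m-k}\Big/\binom zm=(-1)^k\sigma_k,\qquad\text{where}\quad\sigma_k=\prod_{l=0}^{k-1}\frac{m-l}{x-l}.
\]
Since $|x-l|>m-l$, the sequence $|\sigma_k|$ is strictly decreasing. Let $S_i=\sigma_0+\cdots+\sigma_i$. From \eqref{eq:aitken} and \eqref{eq:tail}, we get
\[
\frac{d_{\lambda/\mu}(z)}{f^{\ov\lambda/\ov\mu}\binom zm}=\sum_{j=1}^L(-1)^{\mu_1-\mu_j}\rho_j\,\sigma_{k_j}=\sum_{i=0}^{r-1}q_iS_i+\sum_{j>r}(-1)^{\mu_1-\mu_j}\rho_j\,\sigma_{k_j}.
\]
Let $\rho=\min_iq_i$. By Lemma~\ref{lem:spiral}, the first sum on the right is nonzero and has modulus at least $\rho\,|\sigma_{r-1}|$. If $r=L$, there is no second sum. If $r<L$, then $k_j>r-1$ for all $j>r$, so by Lemma~\ref{lem:disjoint} the second sum has modulus strictly less than $\rho\,|\sigma_{r-1}|$. In either case $d_{\lambda/\mu}(z)\neq0$.
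\end{proof}

\begin{proposition}\label{prop:dense}
The numbers $(z_0-m+1)/m$, where $z_0$ is a root of $d_{\lambda/\mu}$ for some connected shape, are dense in the unit disk.
\end{proposition}

\begin{proof}
Fix $0<\alpha<1$ and $s\geq1$. Take $\mu=(s)$ and $\lambda=(\lambda_1,\lambda_2,1,\ldots,1)$, and let $m\to\infty$ with $\lambda_2/m\to\alpha$. A cell of $\mu$ can be shifted at most once, so
\[
C_k=(\lambda_2-s)(\lambda_2-s+1)\cdots(\lambda_2-s+k-1).
\]
The nodes are $a_k=m-1-k$ for $k<s$, and $a_s=\lambda_2-s-1$. Hence, coefficientwise in $y$,
\[
\frac{E(m-1+my)}{m^s}\longrightarrow\alpha^s+(y+1-\alpha)\sum_{k=0}^{s-1}\alpha^ky^{s-1-k}=\frac{y^s(y+1-\alpha)-\alpha^s}{y-\alpha}.
\]
So every non-real solution of $y^s(y+1-\alpha)=\alpha^s$ is in the closure of our set.

Let $y_0$ be a non-real number with $|y_0|=\alpha$. On a small disk around $y_0$, choose holomorphic branches $F(y)=\log(y/\alpha)$ and $G(y)=\log(y+1-\alpha)$. Since $F(y_0)$ is purely imaginary, there are integers $n_s$ with $2\pi\ii\,n_s/s\to F(y_0)$ as $s\to\infty$. The functions $F+G/s-2\pi\ii\,n_s/s$ converge uniformly to $F-F(y_0)$. By Hurwitz's theorem they have zeros that tend to $y_0$, and these zeros solve $y^s(y+1-\alpha)=\alpha^s$. Thus $y_0$ is in the closure as well. Since $\alpha$ was arbitrary, the proposition follows.
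\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Both bounds are attained. If $L=2$, then $m=\lambda_2$ and $K=s+1$, so $2m-K$ is a trivial root. If $\mu=(1)$, then $E(z)$ is the sum of the hook lengths on the main diagonal. This sum is $|\lambda|=z+1$, so $-1$ is a root.
\end{remark}

\begin{remark}
Theorem~\ref{thm:second} also holds for disconnected shapes. Suppose that the component containing the first row has $m'$ cells below that row, and let $d'$ be its polynomial. Then $d_{\lambda/\mu}(z)$ is a constant multiple of $\binom z{m-m'}\,d'(z-m+m')$, and the roots of both factors satisfy the bound.
\end{remark}

\begin{remark}\label{rem:posets}
One can attach a growing chain to any finite poset, and the number of linear extensions is again a polynomial in the total size $z$. Theorem~\ref{thm:main} has no analogue in this generality. Take two chains $x_1<\cdots<x_{z-m}$ and $y_1<\cdots<y_m$ with $m\geq2$, and add the single relation $x_n<y_2$. According to whether $y_1$ comes after or before $x_n$, the number of linear extensions is
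\[
\binom{z-n}m+n\binom{z-n-1}{m-1}.
\]
This polynomial of degree $m$ vanishes at $z=-n(m-1)$.
\end{remark}

\section{Roots near the integers}\label{sec:integers}

The Quadrant Inequality shows that the roots of $E$ stay close to the nodes when the quadrants are small. The following statement contains Theorem~\ref{thm:real}, since the trivial roots and the nodes are integers.

\begin{theorem}\label{thm:near}
Let $N$ be a positive integer such that $16\,b_k\leq\max(k,N)$ for all $k$. For each $k$ with $N<k\leq s$, the polynomial $E$ has exactly one root with $|z-a_k|<2^{-k}$, and this root is real. Each of the other $\min(N,s)$ roots of $E$ satisfies $|z-a_k|<N/4$ for some $k\leq N$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:quadrant}, we have $16\,g_k\leq\max(k,N)$. Apply Lemma~\ref{lem:rouche} to \eqref{eq:Eg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
In part (1), we have $b_k\leq\ell$ by \eqref{eq:bribbon}. If $\ell\geq1$, take $N=16\ell$ in Theorem~\ref{thm:real}. If $\ell=0$, then $s=0$ and all roots are trivial.

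For part (2), decide by fair coin tosses whether $m-1,m-2,\ldots,1$ belong to $I$, in this order. It does no harm to continue tossing forever. By \eqref{eq:bribbon}, the inequality $b_k\geq n+1$ requires that $k>n$ and that the $n$ tosses after the $(k-n)$-th non-element all give non-elements. This has probability at most $2^{-n}$. Thus $\Pbb(b_k>y)\leq2^{1-y}$ for every real $y>0$. The probability that the hypothesis of Theorem~\ref{thm:real} fails is therefore at most
\[
\sum_{k\geq1}2^{1-\max(k,N)/16}=2\left(N+\frac1{2^{1/16}-1}\right)2^{-N/16}<2(N+23)2^{-N/16}.
\]
These bounds are summable over $N$, which gives the statement about the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
A cell $(i,c)$ lies in the quadrant that belongs to column $j$ of $\mu$ only if $i\geq2$ and $\mu_i<j<c$. So it lies in at most $c-1-\mu_i$ quadrants. Summing over the cells of $\ov\lambda/\ov\mu$, we get
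\[
\sum_{k=1}^sb_k\leq\sum_{i=2}^L\binom{\lambda_i-\mu_i}2\leq\frac{(\ell-1)m}2 .
\]
We also have $b_k\leq m$. By Theorem~\ref{thm:quadrant} and Lemma~\ref{lem:kahan}, the roots of $E$ can be listed as $\zeta_1,\ldots,\zeta_s$ so that
\[
\sum_{k=1}^s|\zeta_k-a_k|^2\leq8\sum_{k=1}^sb_k^2\leq4(\ell-1)m^2 .
\]
We now number the roots in Lemma~\ref{lem:factor}. Set $z_{a_k}=\zeta_k$, and set $z_\beta=\beta$ for the other integers $\beta\in[0,m-v]$. For $2\leq i\leq v$, set
\[
z_{m+1-i}=(m+1-i)+(\lambda_i-s).
\]
The positive numbers $\lambda_i-s$ have sum at most $m$, so these last roots contribute at most $m^2$ to $\sum_j|z_j-j|^2$. This proves the inequality. It says that the mean square distance between $z_j/m$ and $j/m$ is at most $4\ell/m$, and the weak convergence follows.
\end{proof}

\begin{thebibliography}{DHIOS19}

\bibitem[Ben18]{Ben} F.~Bencs, \emph{Some coefficient sequences related to the descent polynomial}, arXiv:1806.00689.

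\bibitem[Cai21]{Cai} A.~Cai, \emph{Ratios of Naruse--Newton coefficients obtained from descent polynomials}, preprint, 2021.

\bibitem[DHIOS19]{DHIOS} A.~Diaz-Lopez, P.~E. Harris, E.~Insko, M.~Omar, and B.~E. Sagan, \emph{Descent polynomials}, Discrete Math. \textbf{342} (2019), 1674--1686.

\bibitem[FKG71]{FKG} C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem[GGMM20]{GGMM} A.~Garver, S.~Grosser, J.~P. Matherne, and A.~H. Morales, \emph{Counting linear extensions of posets with determinants of hook lengths}, arXiv:2001.08822.

\bibitem[JM19]{JM} P.~Jiradilok and T.~McConville, \emph{Roots of descent polynomials and an algebraic inequality on hook lengths}, arXiv:1910.14631.

\bibitem[Kah75]{Kah} W.~Kahan, \emph{Spectra of nearly Hermitian matrices}, Proc. Amer. Math. Soc. \textbf{48} (1975), 11--17.

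\bibitem[Mac95]{Macd} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MacM15]{MacM} P.~A. MacMahon, \emph{Combinatory analysis}, Vol.~I, Cambridge University Press, 1915.

\bibitem[MPP18a]{MPP1} A.~H. Morales, I.~Pak, and G.~Panova, \emph{Hook formulas for skew shapes I. $q$-analogues and bijections}, J. Combin. Theory Ser. A \textbf{154} (2018), 350--405.

\bibitem[MPP18b]{MPP2} A.~H. Morales, I.~Pak, and G.~Panova, \emph{Asymptotics of the number of standard Young tableaux of skew shape}, European J. Combin. \textbf{70} (2018), 26--49.

\bibitem[Nar14]{Nar} H.~Naruse, \emph{Schubert calculus and hook formula}, talk at the 73rd S\'eminaire Lotharingien de Combinatoire, Strobl, 2014.

\bibitem[PRVW23]{PRVW} S.~Poznanovi\'c, M.~Rodriguez Hertz, S.~Valore-Caplan, and D.~Wichmann, \emph{Descent polynomials for labeled tree}, arXiv:2305.00148.

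\bibitem[RS02]{RS} Q.~I. Rahman and G.~Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, 2002.

\bibitem[Ray21]{Ray} A.~Raychev, \emph{A generalization of descent polynomials}, arXiv:2109.04519.

\bibitem[Sta86]{Sta86} R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[Sta99]{EC2} R.~P. Stanley, \emph{Enumerative combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\appendix

\section{A Lemma on Spirals}\label{app:spiral}

Here we prove the lemma needed for Theorem~\ref{thm:second}. Let $m$ be a positive integer, and let $x$ be a complex number with $|x|>m$. For $0\leq k\leq m$, put
\[
\sigma_k=\prod_{l=0}^{k-1}\frac{m-l}{x-l},\qquad S_k=\sigma_0+\cdots+\sigma_k .
\]
Then $1=|\sigma_0|>|\sigma_1|>\cdots>|\sigma_m|$. The points $S_0,S_1,\ldots$ lie on a spiral, and we need to keep their averages away from the origin.

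\begin{lemma}\label{lem:spiral}
Let $1\leq r\leq m+1$, let $q_0,\ldots,q_{r-1}$ be nonnegative numbers with sum $1$, and let $\rho=\min_iq_i$. Then the number $Q=\sum_{i=0}^{r-1}q_iS_i$ is nonzero, and $|Q|\geq\rho\,|\sigma_{r-1}|$.
\end{lemma}

\begin{proof}
We first show that the whole spiral lies in a half-plane. For $k\geq1$, we have $(x-m)\sigma_k=(m-k+1)(\sigma_{k-1}-\sigma_k)$. Summing, we find that
\[
(x-m)S_i=x-(\sigma_1+\cdots+\sigma_i)-(m-i)\sigma_i\qquad(0\leq i\leq m).
\]
Thus $|(x-m)S_i-x|\leq m<|x|$, and so
\begin{equation}\label{eq:halfplane}
\Re\left(\frac{x-m}{x}\,S_i\right)>0 .
\end{equation}
In particular, $Q\neq0$.

By conjugating, we may assume that $\Im(x)\leq0$. For $0\leq l\leq m$, let $\phi_l\in[0,\pi]$ be the argument of $1/(x-l)$. These angles are weakly increasing in $l$. Let $\alpha=\phi_m-\phi_0$, which is the argument of $x/(x-m)$. By \eqref{eq:halfplane}, the numbers
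\[
h_i=\Re\bigl(e^{-\ii\alpha}S_i\bigr)
\]
are positive. The case $i=0$ shows that $0\leq\alpha<\pi/2$.

The triangle with vertices $0$, $m$, and $x$ has angle $\alpha$ at $x$, opposite to a side of length $m$. It has angle $\pi-\phi_m$ at $m$, opposite to a side of length $|x|>m$. Hence $\alpha\leq\pi-\phi_m$, and so
\begin{equation}\label{eq:angles}
\phi_l\leq\pi-\alpha\qquad(0\leq l\leq m).
\end{equation}
If $x$ is real, then $\alpha=0$ and \eqref{eq:angles} is clear.

Write $\sigma_k=|\sigma_k|e^{\ii\psi_k}$, where $\psi_k=\phi_0+\cdots+\phi_{k-1}$. There are two cases.

\smallskip
\underline{Case 1.} $\psi_{r-1}\leq\alpha$. Then $\sigma_0,\ldots,\sigma_{r-1}$ have positive real parts. So $\Re(S_i)\geq1$ for all $i<r$, and $|Q|\geq1\geq\rho\,|\sigma_{r-1}|$.

\smallskip
\underline{Case 2.} $\psi_{r-1}>\alpha$. Choose $i\leq r-2$ with $\psi_i\leq\alpha<\psi_{i+1}$, and put $\beta=\alpha-\psi_i\in[0,\alpha]$. Every term of $h_i=\sum_{k\leq i}|\sigma_k|\cos(\alpha-\psi_k)$ is positive, so
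\[
h_i\geq|\sigma_i|\cos\beta\geq|\sigma_{i+1}|\cos\beta .
\]
By \eqref{eq:angles}, we have $0<\psi_{i+1}-\alpha=\phi_i-\beta\leq\pi-2\beta$. It follows that $\cos(\psi_{i+1}-\alpha)\geq-\cos2\beta$. Therefore
\begin{align*}
h_i+h_{i+1}&=2h_i+|\sigma_{i+1}|\cos(\psi_{i+1}-\alpha)\\
&\geq|\sigma_{i+1}|\,(2\cos\beta-\cos2\beta)\\
&=|\sigma_{i+1}|\,\bigl(1+2\cos\beta\,(1-\cos\beta)\bigr)\geq|\sigma_{r-1}|.
\end{align*}
Since all the $h_k$ are positive, we conclude that
\[
|Q|\geq\sum_{k=0}^{r-1}q_kh_k\geq\rho\,(h_i+h_{i+1})\geq\rho\,|\sigma_{r-1}|.\qedhere
\]
\end{proof}

\section{Three Perturbation Lemmas}\label{app:newton}

Let $s\geq1$, let $a_1>\cdots>a_s$ be integers, and let $g_1,\ldots,g_s$ be positive real numbers. Define
\[
P(z)=\sum_{k=0}^sg_1\cdots g_k\,(z-a_{k+1})\cdots(z-a_s).
\]
If $z$ is not one of the nodes $a_k$, then
\[
\frac{P(z)}{(z-a_1)\cdots(z-a_s)}=\sum_{k=0}^st_k,\qquad\text{where}\quad t_k=\prod_{i=1}^k\frac{g_i}{z-a_i}.
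\]
Polynomials of this form, with $g_k\leq k$, are treated in \cite[Lemma B.1]{JM}. Our first lemma adapts the classical telescoping proof of the Enestr\"om--Kakeya theorem (see \cite{RS}) to this basis.

\begin{lemma}\label{lem:EK}
Suppose that $g_1\leq R$ and that $a_k-a_s+g_{k+1}\leq R$ for $1\leq k<s$. Then every root of $P$ satisfies $|z-a_s|\leq R$.
\end{lemma}

\begin{proof}
Put $B=a_s+R$, $a_0=B-g_1$, and $g_{s+1}=0$. Then $a_s\leq a_k\leq B$ and $g_{k+1}\leq B-a_k$ for $0\leq k\leq s$. Suppose that $|z-a_s|>R$. By the triangle inequality, $|z-a_k|>B-a_k$ for $0\leq k\leq s$.

For $k\geq1$, we have $(z-B)t_k=g_kt_{k-1}-(B-a_k)t_k$. Summing gives
\[
(z-B)\sum_{k=0}^st_k=(z-a_0)-\sum_{k=1}^s(B-a_k-g_{k+1})\,t_k .
\]
Since $(B-a_k)|t_k|\leq g_k|t_{k-1}|$, the last sum has modulus at most
\[
\sum_{k=1}^s\bigl(g_k|t_{k-1}|-g_{k+1}|t_k|\bigr)=g_1=B-a_0<|z-a_0| .
\]
Hence $P(z)\neq0$.
\end{proof}

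\begin{lemma}\label{lem:rouche}
Let $N$ be a positive integer such that $16\,g_k\leq\max(k,N)$ for all $k$. For $N<k\leq s$, the polynomial $P$ has exactly one root with $|z-a_k|<2^{-k}$, and this root is real. Every other root satisfies $|z-a_k|<N/4$ for some $k\leq N$.
\end{lemma}

\begin{proof}
We show that $\sum_{j\geq1}|t_j|<1$ in two regions.

\smallskip
\underline{Region 1.} $2^{-k}\leq|z-a_k|\leq1/2$ for some $k>N$.

For $i\neq k$, we have $|z-a_i|\geq|i-k|/2$. For $i\leq k$, we have $g_i\leq k/16$. Let $1\leq j<k$. The geometric mean of $k-1,\ldots,k-j$ is at least $((k-1)!)^{1/(k-1)}$, which is at least $k/e$. So
\[
|t_j|\leq\frac{(k/8)^j}{(k-1)\cdots(k-j)}\leq\left(\frac e8\right)^j ,
\]
and these terms have sum less than $0.52$. For $j\geq k$,
\[
|t_j|\leq\left(\frac e8\right)^{k-1}\frac{k\,2^k}{16}\prod_{i=k+1}^j\frac{i/8}{i-k}=\left(\frac e8\right)^{k-1}\frac{k\,2^k}{16}\binom jk8^{k-j}.
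\]
Since $\sum_{j\geq k}\binom jk8^{k-j}=(8/7)^{k+1}$, these terms have sum at most
\[
\frac{8k}{49}\left(\frac{2e}7\right)^{k-1}\leq\frac8{49}\max_{n\geq1}n\left(\frac45\right)^{n-1}<0.34 .
\]

\smallskip
\underline{Region 2.} $|z-a_i|\geq N/4$ for all $i\leq N$, and $|z-a_i|\geq1/2$ for all $i>N$.

For $j\leq N$, we have $|t_j|\leq4^{-j}$, and these terms have sum less than $1/3$. Now let $j=N+n$ with $n\geq1$. The nodes are distinct integers, so the $i$-th smallest of the distances from $z$ to $a_{N+1},\ldots,a_{N+n}$ is at least $\max(1,i-1)/2$. The product of these distances is thus at least $(n-1)!/2^n$. Hence
\[
|t_{N+n}|\leq4^{-N}\frac{(N+n)!}{N!\,(n-1)!}\,8^{-n}=4^{-N}(N+1)\binom{N+n}{N+1}8^{-n}.
\]
The sum of these bounds over $n\geq1$ is $\frac8{49}(N+1)(2/7)^N<1/6$.

\smallskip
So $P$ has no roots in either region. On the circle $|z-a_k|=2^{-k}$ with $k>N$, we have shown that
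\[
\Bigl|P(z)-\prod_i(z-a_i)\Bigr|<\Bigl|\prod_i(z-a_i)\Bigr| .
\]
By Rouch\'e's theorem, $P$ has exactly one root inside this circle. That root is real, because $P$ has real coefficients. Any root outside these circles avoids Regions 1 and 2, so it is at distance less than $N/4$ from some $a_k$ with $k\leq N$.
\end{proof}

The last lemma uses a theorem of Kahan \cite{Kah}. If $D$ is a Hermitian matrix with eigenvalues $a_k$, and $A$ is any matrix of the same size, then the eigenvalues $\zeta_k$ of $A$ can be ordered so that $\sum_k|\zeta_k-a_k|^2\leq2\sum_{i,j}|A_{ij}-D_{ij}|^2$.

\begin{lemma}\label{lem:kahan}
The roots of $P$ can be listed as $\zeta_1,\ldots,\zeta_s$ so that
\[
\sum_{k=1}^s|\zeta_k-a_k|^2\leq8\sum_{k=1}^sg_k^2 .
\]
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix with entries $a_1,\ldots,a_s$. Let $U$ be obtained from $D$ by putting $2g_k$ in position $(k,k-1)$ for $2\leq k\leq s$. Let $e_1$ be the first standard basis vector, let $w=(1,2^{-1},\ldots,2^{1-s})^{T}$, and set $A=U-g_1e_1w^{T}$. The $k$-th entry of $(z-U)^{-1}e_1$ is $2^{k-1}t_k/g_1$. Therefore
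\[
\det(z-A)=\det(z-U)\,\bigl(1+g_1w^{T}(z-U)^{-1}e_1\bigr)=P(z).
\]
The squares of the entries of $A-D$ have sum at most $\frac43g_1^2+4\sum_{k\geq2}g_k^2$. Kahan's theorem finishes the proof.
\end{proof}

\end{document}
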